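\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\MISR}{\textsf{MISR}}
\newcommand{\opt}{\mathsf{OPT}}
\newcommand{\err}{\mathsf{err}}
\newcommand{\poly}{\operatorname{poly}}
\newcommand{\eps}{\epsilon}
\newcommand{\aset}{\mathcal{A}}
\newcommand{\cset}{\mathcal{C}}
\newcommand{\gset}{\mathcal{G}}
\newcommand{\hset}{\mathcal{H}}
\newcommand{\iset}{\mathcal{I}}
\newcommand{\sset}{\mathcal{S}}

\title{A Short Proof of the Chuzhoy--Ene Approximation Scheme\\ for Maximum Independent Set of Rectangles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
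\maketitle

\begin{abstract}
The Maximum Independent Set of Rectangles (\MISR) problem asks for as many pairwise disjoint rectangles as possible among $n$ given axis-parallel ones. In 2016, Chuzhoy and Ene showed that a $(1-\eps)$-approximate solution can be found in time $n^{O((\log\log n/\eps)^4)}$. We give a much shorter proof of their theorem, which also lowers the running time to $n^{O((\log\log n)^3/\eps^4)}$. The proof rests on one partitioning theorem and a short induction. From the literature it needs only the planar separator theorem, the $\eps$-net theorem, and the elementary $O(\log n)$-approximation for \MISR.
\end{abstract}

\section{Introduction}

An instance of Maximum Independent Set of Rectangles (\MISR) consists of $n$ axis-parallel rectangles in the plane. A solution is a set of pairwise disjoint input rectangles, and we want a largest one. The problem is \textsf{NP}-hard~\cite{FPT81}, and to our knowledge it is still open whether it has a polynomial-time approximation scheme. Adamaszek and Wiese~\cite{AW13} found the first quasi-polynomial time approximation scheme (QPTAS), with running time $n^{\poly(\log n/\eps)}$. Chuzhoy and Ene~\cite{CE16} then reduced the exponent to $O((\log\log n/\eps)^4)$. Their argument is long, and we know of no later simplification or improvement of it. This paper gives a complete proof in a few pages.

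\paragraph{Other related work.}
In polynomial time, an $O(\log n)$-approximation follows from a simple divide-and-conquer algorithm~\cite{AKS98}. The factor was improved to $O(\log\log n)$ by Chalermsook and Chuzhoy~\cite{CC09}, to a constant by Mitchell~\cite{Mit21}, and to $2+\eps$ by G\'alvez et al.~\cite{GKM21}. Gajjala, Raman and Ray~\cite{GRR26} recently reached $2+\eps$ with a simpler algorithm based on guillotine cuts. The QPTAS of~\cite{AW13} allows weights, and it extends to arbitrary polygons~\cite{Har14,AHW19}.

\paragraph{Our Results and Techniques.}
We prove the following theorem, which contains the main theorem of~\cite{CE16}.

\begin{theorem}\label{thm:main}
There is a deterministic algorithm that, for every instance of \MISR{} with $n$ rectangles and every $0<\eps<1$, finds a $(1-\eps)$-approximate solution in time $n^{O((\log\log n)^3/\eps^4)}$.
\end{theorem}

We first recall the ideas that we inherit, ignoring lower-order factors. The algorithm of~\cite{AW13} is a dynamic program over regions of the plane that have few corners. A region can be cut into parts with half its optimum, at the cost of about $k$ new corners and a $1/k$ fraction of the solution. To find such a cut, one partitions the region into cells that each meet few rectangles of the solution, and applies a planar separator theorem to the cells~\cite{AW13,Har14,AHW19}. Since $\log n$ halvings are needed, $k$ must be about $\log n/\eps$. A corner takes $\log n$ bits to describe, so the table has $n^{\Omega(\log n)}$ entries.

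Chuzhoy and Ene saw how to describe most corners with fewer bits. During $2^j$ consecutive halvings, corners may be taken from a grid with $2^{O(2^j)}$ lines, which an approximation algorithm can construct. Each corner then costs $O(2^j)$ bits. One uses nested grids for $\log\log n$ values of $j$, and lowers the number of corners to about $\log n/(2^j\eps)$ after every $2^j$ halvings. Each scale then contributes about $\log n/\eps$ bits. We keep this plan. We also follow~\cite{CE16} in discarding very small parts, and in solving instances of small optimum by a slower scheme. The proof becomes short because of three changes.

\begin{itemize}
\item \emph{The cells are built directly on the grid.} In~\cite{CE16}, they come from a two-stage random construction with an exponential decay estimate, and a second theorem aligns them with the grid. We take an $\eps$-net of the solution and round its rectangles outward to the grid. The rounded boundaries cross only next to corners of the rectangles, so their vertical decomposition has linear size (Lemma~\ref{lem:boxes}).

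\item \emph{There is only one kind of cut.} Our regions are arbitrary sets of unit squares, so we can delete an ordinary vertex separator and keep the components. This halves the optimum and the bound on the number of corners at once (Theorem~\ref{thm:split}). It replaces the cycle separators, fake rectangles, separate partitioning theorems and cleanup trees of~\cite{CE16}.

\item \emph{The analysis follows a single region.} If the dynamic program does badly on a region, then it does almost as badly on one of its parts (Corollary~\ref{cor:step}). So we need no partitioning trees or phases. Level $j$ of the analysis is at most two uses of level $j-1$, followed by one cut (Theorem~\ref{thm:levels}).
\end{itemize}

In addition, an $O(\log n)$-approximation is enough to construct our grids. We therefore need neither the algorithm of~\cite{CC09} nor its strengthening in~\cite{CE16} to a factor of $O(\log\log\opt)$. Like the theorem of~\cite{CE16}, ours is for unweighted instances.

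\paragraph{Organization.}
Section~\ref{sec:prelim} sets up regions and grids. Section~\ref{sec:partitions} proves the partitioning theorem, and Section~\ref{sec:outline} describes the dynamic program. Section~\ref{sec:slow} derives a slower scheme, which serves as the base case of the algorithm of Section~\ref{sec:fast}. Two routine proofs are in the Appendix.

\section{Preliminaries}\label{sec:prelim}

As in~\cite{CE16}, the input rectangles are open and have positive area. Logarithms are to base $2$, and we assume that $n\ge16$.

\paragraph{Canonical Instances.}
Replace each $x$-coordinate by twice its rank among the distinct $x$-coordinates, and do the same for the $y$-coordinates. This does not change which rectangles intersect. Now all rectangles lie in $B=[0,4n]^2$, have integer corners, and have width and height at least $2$.

\paragraph{Regions.}
A \emph{pixel} is a unit square with integer corners. A \emph{region} is any set of pixels of $B$, and a \emph{box} is a region that forms a rectangle. Two regions \emph{meet} if they share a pixel, and are \emph{disjoint} otherwise. We regard the input rectangles as boxes. A \emph{solution for} a region $P$ is a set of disjoint input rectangles contained in $P$, and $\opt(P)$ is the largest size of such a set.

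Four pixels surround each integer point $v$. We say that $P$ is \emph{flat} at $v$ if it contains none of them, all of them, or exactly two that share a side. Otherwise, $v$ is a \emph{corner} of $P$. A \emph{$k$-region} is a region with at most $k$ corners. It may be disconnected and may have holes.

\paragraph{Grids.}
A \emph{grid} $G$ is a set of horizontal and vertical lines that meet $B$, have integer coordinates, and include the four sides of $B$. It divides $B$ into rows and columns, both called \emph{strips}, and into \emph{cells}. A region is \emph{aligned} with $G$ if it is a union of cells. The following claim is proved in the Appendix.

\begin{claim}\label{clm:count}
A region is aligned with $G$ if and only if all its corners are vertices of $G$. If $G$ has $z$ lines, then there are $z^{O(k)}$ $k$-regions aligned with it, and they can be listed in time $z^{O(k)}\poly(n)$.
\end{claim}

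The next definition is a variant of the accurate grids of~\cite{CE16}.

\begin{definition}
A grid $G$ is \emph{$\rho$-fine} for a region $P$ if $P$ is aligned with $G$, and $\opt(P\cap\sigma)\le\opt(P)/\rho$ for every strip $\sigma$ of $G$.
\end{definition}

The \emph{unit grid}, whose cells are the pixels of $B$, is $\rho$-fine for every $P$ and every $\rho$, since its strips contain no input rectangle. The following is immediate from the definition.

\begin{observation}\label{obs:fine}
Let $G$ be $\rho$-fine for $P$. If $Q\subseteq P$ is aligned with $G$ and $\opt(Q)\ge\opt(P)/\gamma$, then $G$ is $\rho'$-fine for $Q$ for every $\rho'\le\rho/\gamma$.
\end{observation}

\paragraph{Known Results.}
We use three classical results. The second is the $\eps$-net theorem, in the case that we need.

\begin{theorem}[\cite{AKS98}]\label{thm:log}
There is a deterministic polynomial-time algorithm for \MISR{} whose solution has at least a $1/\beta$ fraction of the optimal size, where $\beta=O(\log n)$.
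\end{theorem}

\begin{theorem}[\cite{HW87}]\label{thm:net}
Let $\mathcal F$ be a family of subsets of a finite set $X$. Suppose that, for all $t$, every $t$-element subset of $X$ has at most $(t+1)^8$ distinct intersections with members of $\mathcal F$. Then for every $r\ge2$, some set of $O(r\log r)$ elements of $X$ intersects all members of $\mathcal F$ of size greater than $|X|/r$.
\end{theorem}

\begin{theorem}[\cite{LT79}]\label{thm:LT}
From any $m$-vertex planar graph with non-negative vertex weights, one can delete at most $\sqrt{8m}$ vertices so that every remaining component has at most $2/3$ of the total weight.
\end{theorem}

Repeating this theorem a constant number of times gives the following; see the Appendix.

\begin{corollary}\label{cor:sep}
From any $m$-vertex planar graph with two non-negative weight functions on its vertices, one can delete $O(\sqrt m)$ vertices so that every remaining component has at most $1/16$ of the total of each weight.
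\end{corollary}

\section{Balanced Partitions of Regions}\label{sec:partitions}

The results of this section are used only in the analysis, so they need not be algorithmic. We first partition a region into a few aligned boxes, each meeting a small part of an optimal solution. Combining a net with a vertical decomposition is a standard way to obtain such partitions~\cite{Cla87,HW87}. The point here is that the method still works after rounding to the grid. The cells that contain corners of rectangles play a role similar to that of the hot pixels in snap rounding~\cite{Hob99}.

\begin{lemma}\label{lem:boxes}
Let $P$ be a $k$-region, let $\iset$ be an optimal solution for $P$, and let $2\le r\le|\iset|$. If $G$ is $r$-fine for $P$, then $P$ can be partitioned into $O(k+r\log r)$ boxes aligned with $G$, each of which meets at most $7|\iset|/r$ rectangles of $\iset$.
\end{lemma}

\begin{proof}
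A rectangle that meets a cell $q$ lies in the row of $q$, or lies in the column of $q$, or contains one of the four corner pixels of $q$. So every cell meets at most $2|\iset|/r+4\le6|\iset|/r$ rectangles of $\iset$.

For a box $A$ and a cell $q$, let $\iset(A,q)$ be the set of rectangles of $\iset$ that meet $A$ but not $q$. Membership in this set is decided by eight comparisons, each between one coordinate of the rectangle and a threshold. As its threshold varies, a comparison selects at most $t+1$ different subsets of any $t$ rectangles. By Theorem~\ref{thm:net}, some $\hset\subseteq\iset$ of size $O(r\log r)$ intersects every set $\iset(A,q)$ of size greater than $|\iset|/r$. For $R\in\hset$, let $\hat R$ be the union of the cells that $R$ meets. This is a box contained in $P$.

It suffices to partition $P$ into $O(k+|\hset|)$ aligned boxes, each of which is either inside or disjoint from each $\hat R$. Indeed, let $A$ be such a box and let $q$ be a cell of $A$. If $R\in\hset$ meets $A$, then $A\subseteq\hat R$, so $R$ meets $q$. Hence $\iset(A,q)$ avoids $\hset$, and $A$ meets at most $|\iset|/r+6|\iset|/r$ rectangles of $\iset$.

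Draw the boundaries of $P$ and of all the boxes $\hat R$. Call a point a \emph{junction} if it lies on both a horizontal and a vertical segment of the drawing. Consider a junction $v$ that is not a corner of $P$ or of any $\hat R$. There a horizontal side of some $\hat R$ crosses a vertical side of some other $\hat R'$. (The boundary of $P$ is not part of such a crossing, because $P$ contains all these boxes.) Let $q$ be the cell at $v$ that lies in both $\hat R$ and $\hat R'$. It is in the top or bottom row of $\hat R$, and in the first or last column of $\hat R'$. If it were a corner cell of neither box, then $R$ would cross $q$ from left to right and $R'$ would cross it from top to bottom. This is impossible, since $R$ and $R'$ are disjoint. So every junction is a corner of $P$ or a vertex of a corner cell of some $\hat R$, and there are at most $k+16|\hset|$ junctions.

From every junction, draw segments up and down inside $P$ until they reach a horizontal segment. This at most triples the number of junctions, and leaves no angle greater than $180^\circ$ inside $P$. The faces inside $P$ are therefore boxes. Each has four junctions as its corners, and a junction is a corner of at most four of them, so there are $O(k+|\hset|)$ boxes. They are aligned with $G$, and each is inside or disjoint from each $\hat R$.
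\end{proof}

We now delete a separator from this partition. The next theorem is the only cut that we use.

\begin{theorem}\label{thm:split}
There is a constant $c\ge4$ such that the following holds for every integer $k\ge c$. Let $P$ be a $2k$-region with $\opt(P)\ge k^2$, and let $G$ be $k^2$-fine for $P$. Then there are disjoint regions $Q_1,\dots,Q_t\subseteq P$ aligned with $G$, where $t\ge1$, such that:
\begin{itemize}
\item each $Q_i$ is a $k$-region, and the union of any of them is a $3k$-region;
\item $\opt(P)/k^3\le\opt(Q_i)\le\opt(P)/2$ for each $i$; and
\item $\sum_i\opt(Q_i)\ge\left(1-\frac{c\log k}{k}\right)\opt(P)$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $C$ be a large constant, and let $c$ be large compared with $C$. Fix an optimal solution $\iset$ for $P$, and apply Lemma~\ref{lem:boxes} with $r=k^2/(C\log k)$. We get $O(k^2/C)$ boxes, where the hidden constant does not depend on $C$. Join two boxes by an edge if they share a boundary segment of positive length. The resulting graph is planar.

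We give each box two weights. The first is the number of corners of $P$ that lie on it; these weights sum to at most $8k$. For the second, assign every rectangle of $\iset$ to one box that it meets, and count the rectangles assigned to the box. Let $\sset$ be the set of boxes deleted by Corollary~\ref{cor:sep}. For large enough $C$, there are at most $k^2$ boxes in all, and $|\sset|\le k/8$. A \emph{piece} is the union of the boxes of a remaining component. If two remaining pixels share a side, then they lie in the same piece.

\emph{Corners.} Suppose that $P$ and all boxes of $\sset$ are flat at $v$. Removing from a region flat at $v$ a subregion flat at $v$ leaves a region flat at $v$. So the union of all pieces is flat at $v$. Its pixels at $v$ then lie in a single piece, and hence any union of pieces is flat at $v$. Thus every corner of a union of pieces is a corner of $P$, or one of the at most $k/2$ corners of boxes of $\sset$. This gives at most $3k$ corners. By the first weight, at most $8k/16$ corners of $P$ lie on any one piece, so each piece is a $k$-region.

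\emph{Optima.} The number of rectangles of $\iset$ that meet a box of $\sset$ is at most
\[
\frac k8\cdot\frac{7|\iset|}{r}\le\frac{C\log k}{k}\,|\iset|\le\frac{|\iset|}{4}.
\]
Every other rectangle of $\iset$ lies inside one piece. By the second weight, a piece $Q$ contains at most $|\iset|/16$ of them. The rectangles of $\iset$ in the other pieces, together with an optimal solution for $Q$, form a solution for $P$. As $\iset$ is optimal, it follows that $\opt(Q)\le|\iset|/16+|\iset|/4\le\opt(P)/2$.

Finally, let $Q_1,\dots,Q_t$ be the pieces whose optimum is at least $\opt(P)/k^3$. There are at most $k^2$ other pieces, and their optima sum to at most $\opt(P)/k$. Hence $\sum_i\opt(Q_i)\ge\bigl(1-\frac{C\log k+1}{k}\bigr)\opt(P)>0$, which gives the last property and $t\ge1$.
\end{proof}

\section{Algorithm Outline}\label{sec:outline}

Both of our algorithms use the same dynamic program, essentially that of~\cite{AW13,CE16}. It is specified by a family $\cset$ of regions that includes $\emptyset$ and $B$, and by a \emph{base algorithm} $\aset$ that returns a solution $\aset(P)$ for any region $P$.

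We process the regions $P\in\cset$ in order of increasing area. The entry $T[P]$ is the largest among $\aset(P)$ and the solutions $T[P']\cup T[P'']$, where $P',P''\in\cset$ are disjoint proper subsets of $P$. The output is $T[B]$. This takes $|\cset|$ calls to $\aset$ and $|\cset|^3\poly(n)$ further time.

Define the \emph{error} of a region $P\in\cset$ by $\err(P)=1-|T[P]|/\opt(P)$, or $\err(P)=0$ if $\opt(P)=0$. Our goal is to show that $\err(B)\le\eps$. We use Theorem~\ref{thm:split} only through the following corollary.

\begin{corollary}\label{cor:step}
Let $k$, $P$ and $G$ be as in Theorem~\ref{thm:split}, and suppose that $\cset$ contains all $3k$-regions aligned with $G$. Then there is a $k$-region $Q\subseteq P$ aligned with $G$ such that
\[
\frac{\opt(P)}{k^3}\le\opt(Q)\le\frac{\opt(P)}2
\qquad\text{and}\qquad
\err(Q)\ge\err(P)-\frac{c\log k}{k}.
\]
\end{corollary}

\begin{proof}
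Take $Q_1,\dots,Q_t$ from Theorem~\ref{thm:split}, and let $Q$ be the one with the largest error. All unions of these regions are in $\cset$, so the dynamic program can combine them one at a time. Therefore
\[
|T[P]|\ge\sum_i|T[Q_i]|\ge(1-\err(Q))\sum_i\opt(Q_i)\ge\Bigl(1-\err(Q)-\frac{c\log k}k\Bigr)\opt(P).\qedhere
\]
\end{proof}

\section{A QPTAS with Running Time $n^{O((\log\opt/\eps)^3)}$}\label{sec:slow}

Using the corollary on the unit grid alone gives a scheme that is fast enough when the optimum is small.

\begin{theorem}\label{thm:slow}
For $N\ge2$ and $0<\eps<1$, there is an algorithm with running time $n^{O((\log N/\eps)^3)}$ that returns a solution to any instance with at most $n$ rectangles. The solution is $(1-\eps)$-approximate whenever the optimum is at most $N$.
\end{theorem}

\begin{proof}
Let $k=\lceil C(\log N/\eps)^{3/2}\rceil$. Since $\frac{\log k}k=O(k^{-2/3})$, a large enough constant $C$ ensures that $k\ge c$ and $(\log N+1)\frac{c\log k}k\le\eps$. Let $\cset$ consist of all $3k$-regions, and let $\aset$ try all sets of at most $k^2$ rectangles. By Claim~\ref{clm:count}, the running time is $n^{O(k^2)}$.

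Suppose that $\opt(B)\le N$ and $\err(B)>\eps$. Starting from $B$, apply Corollary~\ref{cor:step} with the unit grid $\lfloor\log N\rfloor+1$ times. This is possible because every region that we reach has positive error, and hence has optimum greater than $k^2$. But the last region has optimum less than $1$, a contradiction.
\end{proof}

\section{A QPTAS with Running Time $n^{O((\log\log n)^3/\eps^4)}$}\label{sec:fast}

We now prove Theorem~\ref{thm:main}. The grids will be obtained from the unit grid by repeated coarsening.

\begin{claim}\label{clm:coarsen}
Given a grid $G$, a $k$-region $P$ aligned with it, and $\rho\ge1$, we can compute in polynomial time a grid $G[P,\rho]\subseteq G$ with $O(\rho\log^2n+k)$ lines, such that if $G$ is $\rho$-fine for $P$, then so is $G[P,\rho]$.
\end{claim}

\begin{proof}
Let $a(Q)$ be the size of the solution that Theorem~\ref{thm:log} finds for a region $Q$, and set $\theta=a(P)/(\beta\rho)$. Merge the columns of $G$ from left to right. The current strip absorbs the next column if the enlarged strip $\sigma$ has $a(P\cap\sigma)\le\theta$; otherwise that column starts a new strip. Each resulting strip $\sigma$ is a column of $G$ or satisfies $\opt(P\cap\sigma)\le\beta\theta\le\opt(P)/\rho$.

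The part of $P$ in any two consecutive strips has optimum greater than $\theta$, while $\opt(P)\le\beta^2\rho\theta$. So there are at most $2\beta^2\rho+1$ strips. Merge the rows in the same way, and then put back the at most $2k$ lines through the corners of $P$. By Claim~\ref{clm:count}, $P$ is aligned with the resulting grid.
\end{proof}

\subsection{Parameter Setting}

Let $\ell=\log\log n+\log(1/\eps)$. The levels are numbered $0,\dots,h$, where $h=\lceil\log\log n\rceil+1$. For a large constant $C$, the bounds on the numbers of corners are
\[
k_h=\lceil C\ell^2/\eps\rceil,\qquad k_j=2^{h-j}k_h,\qquad K=k_0.
\]
Note that $2\log n\le2^h\le4\log n$, that $h\le2\ell$, and that $h\le\log K\le5\ell+\log(2C)$.

Level $j$ of the analysis will divide the optimum by a factor between $D_j$ and $\rho_j$, and decrease the error by at most $\lambda_j$. Here $D_0=\rho_0=1$ and $\lambda_0=0$, and for $j\ge1$,
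\[
D_j=2D_{j-1}^2,\qquad \rho_j=K^3D_j\,\rho_{j-1},\qquad \lambda_j=2\lambda_{j-1}+\frac{c\log K}{k_j}.
\]
Since $k_{j-1}=2k_j$, induction gives
\[
D_j=2^{2^j-1},\qquad \log\rho_j\le2^{j+1}+3j\log K,\qquad \lambda_j=\frac{j\,c\log K}{k_j}.
\]
In particular, $D_h\ge n^2/2>n$. We fix $C$ large enough that $k_h\ge c$ and $\lambda_h\le\eps/2$.

\subsection{The Algorithm}

We define a set $\gset_j$ of grids for each level, starting with $\gset_h=\{\text{the unit grid}\}$. For $j=h,\dots,0$, for every $G\in\gset_j$, and for every $3k_j$-region $P$ aligned with $G$, we do the following:
\begin{itemize}
\item add $P$ to $\cset$; and
\item if $j\ge1$, add $G[P,\rho_{j-1}]$ to $\gset_{j-1}$.
\end{itemize}
We then run the dynamic program on $\cset$. The base algorithm applies Theorem~\ref{thm:slow}, with parameters $N=K^2$ and $\eps/2$, to the rectangles contained in the given region. Thus, for $P\in\cset$,
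\begin{equation}\label{eq:base}
\err(P)>\eps/2\quad\Longrightarrow\quad\opt(P)>K^2.
\end{equation}

\paragraph{Running Time.}
By Claim~\ref{clm:count}, the unit grid has $n^{O(k_h)}$ aligned $3k_h$-regions. For $j<h$, a grid of $\gset_j$ has $O(\rho_jK^2)$ lines by Claim~\ref{clm:coarsen}. So the logarithm of the number of $3k_j$-regions aligned with it is
\[
O\bigl(k_j\log(\rho_jK^2)\bigr)=O\Bigl(K+\frac{j+1}{2^j}\,K\log K\Bigr).
\]
Summed over all $j<h$, this is $O(hK+K\log K)=O(K\log K)=O(\ell^3\log n/\eps)$. Each pair $(G,P)$ creates at most one grid of the next level, so the number of pairs at any level is at most the product of these counts. Hence $\cset$ has size $n^{O(\ell^3/\eps)}$ and can be built in that much time.

A call to the base algorithm takes time $n^{O((\ell/\eps)^3)}$, and so does the whole algorithm. Since $\ell=O(\eps^{-1/3}\log\log n)$, this is $n^{O((\log\log n)^3/\eps^4)}$.

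\subsection{Analysis}

\begin{theorem}\label{thm:levels}
Let $0\le j\le h$, and let $G\in\gset_j$ be $\rho_j$-fine for a $k_j$-region $P$ with $\err(P)>\eps/2+\lambda_j$. Then there is a $k_j$-region $Q\subseteq P$ aligned with $G$ such that
\[
\frac{\opt(P)}{\rho_j}\le\opt(Q)\le\frac{\opt(P)}{D_j}
\qquad\text{and}\qquad
\err(Q)\ge\err(P)-\lambda_j.
\]
\end{theorem}

\begin{proof}
We use induction on $j$. For $j=0$, take $Q=P$.

Let $j\ge1$. The induction hypothesis applies to any $k_{j-1}$-region $P'$ for which $G$ is $\rho_{j-1}$-fine and $\err(P')>\eps/2+\lambda_{j-1}$. Indeed, $k_{j-1}\le3k_j$, so the grid $G[P',\rho_{j-1}]$ belongs to $\gset_{j-1}$, and it is $\rho_{j-1}$-fine for $P'$ by Claim~\ref{clm:coarsen}. The region that the hypothesis provides is aligned with this grid, and hence with $G$.

Apply the induction hypothesis to $P$, obtaining a region $P_1$ with $\err(P_1)>\eps/2+\lambda_{j-1}$. If $\opt(P_1)\le\opt(P)/D_j$, set $P_2=P_1$. Otherwise, $G$ is still $\rho_{j-1}$-fine for $P_1$ by Observation~\ref{obs:fine}, and we obtain $P_2$ by applying the induction hypothesis to $P_1$. In both cases $P_2\subseteq P$ is a $2k_j$-region aligned with $G$, and
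\[
\frac{\opt(P)}{D_j\,\rho_{j-1}}\le\opt(P_2)\le\frac{\opt(P)}{D_{j-1}^2},
\qquad
\err(P_2)\ge\err(P)-2\lambda_{j-1}>\frac\eps2.
\]

By Observation~\ref{obs:fine}, $G$ is $K^3$-fine for $P_2$, and by~\eqref{eq:base}, $\opt(P_2)>K^2$. So Corollary~\ref{cor:step} applies to $P_2$ and $G$ with $k=k_j\le K$. It gives a $k_j$-region $Q\subseteq P_2$ aligned with $G$. In passing from $P_2$ to $Q$, the optimum is divided by a factor between $2$ and $K^3$, and the error decreases by at most $c\log K/k_j$. The required bounds are now exactly the recurrences that define $D_j$, $\rho_j$ and $\lambda_j$.
\end{proof}

Suppose now that $\err(B)>\eps$. Since $\lambda_h\le\eps/2$, Theorem~\ref{thm:levels} applies to $B$ and the unit grid with $j=h$. It gives a region $Q$ with
\[
0<\frac{\opt(B)}{\rho_h}\le\opt(Q)\le\frac n{D_h}<1,
\]
which is impossible because $\opt(Q)$ is an integer. Hence $\err(B)\le\eps$, and Theorem~\ref{thm:main} is proved.

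\begin{thebibliography}{GKM+21}

\bibitem[AHW19]{AHW19}
A.~Adamaszek, S.~Har-Peled, and A.~Wiese.
Approximation schemes for independent set and sparse subsets of polygons.
\emph{J. ACM}, 66(4):29:1--29:40, 2019.

\bibitem[AKS98]{AKS98}
P.~K. Agarwal, M.~van Kreveld, and S.~Suri.
Label placement by maximum independent set in rectangles.
\emph{Comput. Geom.}, 11(3--4):209--218, 1998.

\bibitem[AW13]{AW13}
A.~Adamaszek and A.~Wiese.
Approximation schemes for maximum weight independent set of rectangles.
In \emph{Proc. FOCS}, pages 400--409, 2013.

\bibitem[CC09]{CC09}
P.~Chalermsook and J.~Chuzhoy.
Maximum independent set of rectangles.
In \emph{Proc. SODA}, pages 892--901, 2009.

\bibitem[CE16]{CE16}
J.~Chuzhoy and A.~Ene.
On approximating maximum independent set of rectangles.
In \emph{Proc. FOCS}, 2016. Full version: arXiv:1608.00271.

\bibitem[Cla87]{Cla87}
K.~L. Clarkson.
New applications of random sampling in computational geometry.
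\emph{Discrete Comput. Geom.}, 2:195--222, 1987.

\bibitem[FPT81]{FPT81}
R.~J. Fowler, M.~S. Paterson, and S.~L. Tanimoto.
Optimal packing and covering in the plane are NP-complete.
\emph{Inform. Process. Lett.}, 12(3):133--137, 1981.

\bibitem[GKM+21]{GKM21}
W.~G\'alvez, A.~Khan, M.~Mari, T.~M\"omke, M.~Reddy Pittu, and A.~Wiese.
A $(2+\eps)$-approximation algorithm for maximum independent set of rectangles.
arXiv:2106.00623, 2021.

\bibitem[GRR26]{GRR26}
R.~Gajjala, R.~Raman, and S.~Ray.
Guillotine cuts for rectangle packings and independent sets.
arXiv:2612.06102, 2026.

\bibitem[Har14]{Har14}
S.~Har-Peled.
Quasi-polynomial time approximation scheme for sparse subsets of polygons.
In \emph{Proc. SoCG}, pages 120--129, 2014.

\bibitem[Hob99]{Hob99}
J.~D. Hobby.
Practical segment intersection with finite precision output.
\emph{Comput. Geom.}, 13(4):199--214, 1999.

\bibitem[HW87]{HW87}
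D.~Haussler and E.~Welzl.
$\eps$-nets and simplex range queries.
\emph{Discrete Comput. Geom.}, 2:127--151, 1987.

\bibitem[LT79]{LT79}
R.~J. Lipton and R.~E. Tarjan.
A separator theorem for planar graphs.
\emph{SIAM J. Appl. Math.}, 36(2):177--189, 1979.

\bibitem[Mit21]{Mit21}
J.~S.~B. Mitchell.
Approximating maximum independent set for rectangles in the plane.
In \emph{Proc. FOCS}, 2021. arXiv:2101.00326.

\end{thebibliography}

\appendix
\section{Proofs Omitted from Section~\ref{sec:prelim}}

\subsection{Proof of Claim~\ref{clm:count}}

A union of cells is flat at every point that is not a vertex of $G$, so the corners of an aligned region are vertices of $G$.

For the converse, call an integer point \emph{odd} if an odd number of the four pixels around it belong to $P$. Odd points are corners. A pixel $p$ belongs to $P$ if and only if an odd number of odd points lie below and to the left of its center. To see this, sum the number of incident pixels of $P$ over all integer points below and to the left of that center. The pixel $p$ is counted once if it belongs to $P$, and every other pixel is counted an even number of times.

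If all corners of $P$ are vertices of $G$, this rule gives the same answer for all pixels of a cell, so $P$ is aligned with $G$. The rule also shows that $P$ is determined by its odd points. We can therefore list the aligned $k$-regions by trying all sets of at most $k$ of the at most $z^2$ vertices of $G$. \qed

\subsection{Proof of Corollary~\ref{cor:sep}}

Fix one weight function, and call a component \emph{heavy} if it has more than $1/16$ of the total weight. There are always fewer than $16$ heavy components. In each of seven rounds, apply Theorem~\ref{thm:LT} to every heavy component. Since $(2/3)^7<1/16$, none remains, and we have deleted $O(\sqrt m)$ vertices. Do the same for the other weight function, and delete the union of the two sets. \qed

\end{document}
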